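\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\ID}{\mathbb D}
\newcommand{\IP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cov}{\mathrm{cov}}
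\newcommand{\non}{\mathrm{non}}
\newcommand{\Fin}{\mathrm{Fin}}

\begin{document}
\title[Closed Steinhaus properties and arbitrary meager subgroups]
{The closed Steinhaus properties\\ and arbitrary meager subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the consistency of the following statement: every meager subgroup of a $\sigma$-compact locally compact group belongs to every regular $\sigma$-ideal with the closed $\pm n$-Steinhaus property. Banakh, Karchevska and Ravsky obtained this conclusion for quasi-analytic subgroups. In particular, it is consistent that every meager subgroup of every locally compact group can be covered by countably many closed Haar null sets. This strengthens consistency results of Burke, Ros{\l}anowski--Shelah and Po\'or, and shows that the existence of a meager Haar null subgroup of $2^\w$ admitting no such cover is independent of ZFC. The proof rests on a preservation theorem for iterated Hechler forcing. We also show in ZFC that neither regularity nor local compactness can be omitted, and that $n$ cannot be replaced by $\w$ even for Borel subgroups of $2^\w$.
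\end{abstract}

\maketitle

\section{Introduction}

In 1998 Laczkovich \cite{La} proved that every proper analytic subgroup of the real line belongs to the $\sigma$-ideal $\E$ generated by closed null sets. This $\sigma$-ideal is contained both in the $\sigma$-ideal $\M$ of meager sets and in the $\sigma$-ideal $\N$ of null sets. Banakh, Karchevska and Ravsky \cite{BKR} isolated the property of $\E$ responsible for this fact. Write $A^\pm=A\cup A^{-1}$, and let $n\in\IN$. A $\sigma$-ideal $\I$ on a topological group has the {\em closed $\pm n$-Steinhaus property} (resp.\ the {\em closed $n$-Steinhaus property}) if $A_1^\pm\cdots A_n^\pm$ (resp.\ $A_1\cdots A_n$) is somewhere dense whenever $A_1,\dots,A_n$ are closed sets outside $\I$. The main theorem of \cite{BKR}, Theorem 3.9, says that a $\sigma$-ideal with the closed $\pm n$-Steinhaus property contains all meager {\em quasi-analytic} subgroups, that is, all meager subgroups which are continuous images of hereditarily Baire separable metrizable spaces. Later the theorem of Laczkovich was extended to $K$-analytic subgroups of locally compact groups \cite{BBJ}.

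For subgroups without descriptive structure the known positive results concern the larger ideal $\N$. It is consistent that all meager subgroups of $2^\w$ are null. This was derived by Fremlin and Shelah from a rectangle inclusion theorem of Friedman, see Burke \cite{Bu}. Ros{\l}anowski and Shelah \cite{RS} proved the same for $2^\w$ and the real line in another model, and Po\'or \cite{Po} proved it for all locally compact groups. The models used in these papers satisfy $\non(\M)=\aleph_1$, so each of them contains a meager subgroup of $2^\w$ outside $\E$, by \cite[Corollary 7.12]{BKR}. Whether such a subgroup exists in ZFC was asked in \cite[Problem 7.1 and Remark 7.13]{BKR}. This leads to the following problem.

\begin{problem}\label{prob}
Is it consistent that the main theorem of \cite{BKR} holds for all meager subgroups? If so, for which $\sigma$-ideals?
\end{problem}

In Section~\ref{s:solid} we introduce $\I$-solid sets and extend the main theorem of \cite{BKR} to them in ZFC. In Section~\ref{s:reg} we define regular $\sigma$-ideals. They include $\E$, $\N$, and the ideals $\I_K^\perp$ of \cite[\S4]{BKR} for closed sets $K$ in compact metrizable groups. In Section~\ref{s:hech} we show that after an iteration of Hechler forcing, for regular $\I$ on a $\sigma$-compact metrizable space, {\em every} set outside $\I$ is $\I$-solid. Section~\ref{s:main} contains our main result, Theorem~\ref{t:main}: in this model every meager subgroup of a $\sigma$-compact locally compact group belongs to every regular $\sigma$-ideal with the closed $\pm n$-Steinhaus property. The Continuum Hypothesis refutes this statement, so it cannot be a theorem of ZFC. In the final Section~\ref{s:ex} we show that the answer to Problem~\ref{prob} is negative for arbitrary $\sigma$-ideals, even on $2^\w$. There we also give negative answers to Problems 2.6 and 3.11 of \cite{BKR}.

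All spaces are Hausdorff. As in \cite{Po}, Haar measure is taken to be inner regular, so a closed set is null if all its compact subsets are null. The sets $xAy$ are called {\em shifts} of $A$, and an ideal closed under shifts is {\em invariant}. For forcing and for the cardinals $\mathfrak b$, $\cov(\M)$, $\non(\M)$ we refer to \cite{BJ}.

\section{$\I$-solid sets}\label{s:solid}

\begin{definition}
Let $\I$ be a $\sigma$-ideal on a space $X$. A set $A\subset X$ is {\em $\I$-solid} if there is a countable family $\C$ of closed sets outside $\I$ such that every countable cover of $A$ by closed sets has a member containing a member of $\C$.
\end{definition}

Clearly, an $\I$-solid set cannot be covered by countably many closed members of $\I$. Following \cite{BKR}, we call $A$ {\em universally $\I$-meager} if every continuous map from a non-empty Baire separable metrizable space to $A$ sends some non-empty open set to a member of $\I$.

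\begin{proposition}\label{p:qa}
A set which is not universally $\I$-meager is $\I$-solid. In particular, each quasi-analytic set $A\notin\I$ is $\I$-solid.
\end{proposition}

\begin{proof}
Let $f:Z\to A$ witness that $A$ is not universally $\I$-meager. Let $\C$ consist of the sets $\overline{f(U)}$, where $U$ runs over the non-empty members of a countable base of $Z$. If closed sets $F_k$, $k\in\w$, cover $A$, then some $f^{-1}(F_k)$ contains such a set $U$, because $Z$ is Baire. Hence $\overline{f(U)}\subset F_k$. The second statement follows because quasi-analytic universally $\I$-meager sets belong to $\I$ \cite[Proposition 2.5]{BKR}.
\end{proof}

\begin{proposition}\label{p:rect}
Let $A_1,\dots,A_n\subset X$ be $\I$-solid. If closed sets $F_k\subset X^n$, $k\in\w$, cover $A_1\times\dots\times A_n$, then some $F_k$ contains a product $C_1\times\dots\times C_n$ of closed sets $C_i\notin\I$.
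\end{proposition}

\begin{proof}
For $n=1$ this follows from the definition. Let $n>1$ and let $\C$ witness that $A_n$ is $\I$-solid. For $k\in\w$ and $C\in\C$ the set
$$F_{k,C}=\{x\in X^{n-1}:\{x\}\times C\subset F_k\}$$
is closed. If $x\in A_1\times\dots\times A_{n-1}$, then the sections $\{y:(x,y)\in F_k\}$ cover $A_n$, so $x$ belongs to some $F_{k,C}$. It remains to apply the inductive hypothesis to the countably many sets $F_{k,C}$.
\end{proof}

\begin{theorem}\label{t:solid}
Let $\I$ be a $\sigma$-ideal on a topological group $G$ with the closed $\pm n$-Steinhaus (resp.\ $n$-Steinhaus) property. If $A_1,\dots,A_n\subset G$ are $\I$-solid, then $A_1^\pm\cdots A_n^\pm$ (resp.\ $A_1\cdots A_n$) is not meager. In particular, no meager subgroup (resp.\ subsemigroup) of $G$ is $\I$-solid.
\end{theorem}

\begin{proof}
Suppose that $A_1^\pm\cdots A_n^\pm$ is covered by an increasing sequence $(D_k)_{k\in\w}$ of closed nowhere dense sets. The closed sets
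$$F_k=\{x\in G^n: x_1^{\e_1}\cdots x_n^{\e_n}\in D_k\mbox{ for all }\e\in\{-1,1\}^n\}$$
cover $A_1\times\dots\times A_n$. Proposition~\ref{p:rect} gives a number $k$ and closed sets $C_i\notin\I$ with $C_1^\pm\cdots C_n^\pm\subset D_k$, a contradiction. For the other version use only $\e=(1,\dots,1)$.
\end{proof}

By Proposition~\ref{p:qa}, this theorem contains Theorem 3.4 of \cite{BKR} and hence the main theorem of that paper. Example~\ref{e:um} will show that it applies to strictly more sets.

\section{Regular $\sigma$-ideals}\label{s:reg}

\begin{definition}
A $\sigma$-ideal $\I$ on a space $X$ is {\em regular} if there is a sequence $(\V_k)_{k\in\w}$ of non-empty families of open sets such that
\begin{itemize}
\item[(R1)] for any $k\in\w$, $V\in\V_k$ and compact $K\in\I$ there is $V'\in\V_k$ with $V\cup K\subset V'$;
\item[(R2)] if a compact set $K$ is contained in a member of each $\V_k$, then $K\in\I$.
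\end{itemize}
\end{definition}

Observe that (R1) implies the converse of (R2). On a locally compact group the ideals $\N$ and $\E$ are regular: let $\V_k$ consist of the open sets of Haar measure less than $2^{-k}$. Further examples come from the next proposition.

\begin{proposition}\label{p:shifts}
Let $L_k$, $k\in\w$, be non-empty closed subsets of a compact group $G$. Assume that every non-empty relatively open subset of each $L_k$ contains a shift of some $L_j$. Then the $\sigma$-ideal $\I$ generated by the closed sets that contain no shift of any $L_k$ is invariant and regular.
\end{proposition}

\begin{proof}
Invariance is clear. By the Baire Theorem, no shift of any $L_k$ belongs to $\I$. Let $\V_k$ consist of the open sets $V$ such that $\overline V$ contains no shift of $L_k$. Then $\emptyset\in\V_k$ and (R2) holds.

To check (R1), take $V\in\V_k$ and a compact set $K\in\I$. If a shift $S$ of $L_k$ were contained in $\overline V\cup K$, then $S\setminus\overline V\subset K$ would be non-empty and open in $S$, so $K$ would contain a shift of some $L_j$. Hence there is no such $S$. It follows that the compact sets $\{(x,y)\in G^2:xL_ky\subset D\}$, where $D$ runs over the closed neighborhoods of $\overline V\cup K$, have empty intersection. They form a downward directed family, so one of them is empty. The interior of the corresponding $D$ is the required set $V'$.
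\end{proof}

Let $K$ be a non-empty closed set in a compact metrizable group, and let the sets $L_k$ be the closures of the non-empty members of a countable base of $K$. Then $\I$ is the ideal $\I^\perp_K$ of \cite[\S4]{BKR}, generated by the closed sets all of whose shifts are nowhere dense in $K$.

\begin{remark}\label{r:sol}
On compact metrizable spaces, regularity is a reformulation of a notion due to Solecki \cite{So}. A family $I$ of compact sets has {\em property $(*)$} if the union of any sequence in $I$ lies in a $G_\delta$-set all of whose compact subsets belong to $I$. A $\sigma$-ideal is regular if and only if its compact members form a coanalytic family with property $(*)$. We shall not use this fact.

The ``only if'' part is obtained by taking unions of increasing sequences in each $\V_k$. Conversely, Solecki represents such a family as the family of all compact $K$ for which $\{L\in\F:L\cap K\ne\emptyset\}$ is nowhere dense in a fixed closed subset $\F$ of the hyperspace. Then $\V_k$ can be taken to consist of the open sets whose closure misses some member of the $k$-th basic open subset of $\F$.
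\end{remark}

By a {\em test} we mean a sequence $(\V_k)_{k\in\w}$ of non-empty families of clopen subsets of $2^\w$ in which every term occurs infinitely often. A closed set $C\subset2^\w$ is {\em thin} with respect to the test if it is contained in a member of each $\V_k$. Thus
\begin{equation}\label{eq:thin}
\mbox{if $O_m\in\V_m$ for all $m\in\w$, then $\textstyle\bigcap_{m\ge r}O_m$ is thin for every $r\in\w$.}
\end{equation}
If a test witnesses the regularity of a $\sigma$-ideal, then the thin sets are exactly the closed members of this ideal.

\begin{lemma}\label{l:pull}
Let $\I$ be a regular $\sigma$-ideal on $X$ and let $\pi:2^\w\to X$ be continuous. Then $\J=\{B\subset2^\w:\pi(B)\in\I\}$ is a $\sigma$-ideal whose regularity is witnessed by a test.
\end{lemma}

\begin{proof}
Let $(\V_k)_{k\in\w}$ witness the regularity of $\I$, with every term repeated infinitely often. Let $\V'_k$ consist of the clopen sets $O$ such that $\pi(O)$ lies in a member of $\V_k$. Then $\emptyset\in\V_k'$ and (R2) holds. If $O\in\V_k'$ and $K\in\J$ is compact, then $\pi(O\cup K)\subset V$ for some $V\in\V_k$. Any clopen set between $O\cup K$ and $\pi^{-1}(V)$ witnesses (R1).
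\end{proof}

For the ideal $\E$ the next lemma is due to Bartoszy\'nski and Shelah \cite{BS}. The proof is the usual one, see also \cite[Chapter 2]{BJ}.

\begin{lemma}\label{l:add}
Assume that a test satisfies {\rm(R1)} for all thin sets $K$, and let $\kappa<\min\{\cov(\M),\mathfrak b\}$. Then the union of any thin sets $K_\xi$, $\xi<\kappa$, can be covered by countably many thin sets.
\end{lemma}

\begin{proof}
Fix $k\in\w$ and give the countable set $\V_k$ the discrete topology. The non-decreasing sequences in $\V_k$ form a non-empty Polish space. By (R1), for each $\xi$ the sequences with a term containing $K_\xi$ form a dense open set. Since $\kappa<\cov(\M)$, one sequence $(V_{k,j})_{j\in\w}$ belongs to all these open sets.

Choose $f_\xi\in\w^\w$ with $K_\xi\subset V_{k,f_\xi(k)}$ for all $k$. Since $\kappa<\mathfrak b$, some $f\in\w^\w$ eventually dominates every $f_\xi$. Then each $K_\xi$ lies in one of the sets $\bigcap_{k\ge r}V_{k,f(k)}$, $r\in\w$, and these are thin by (\ref{eq:thin}).
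\end{proof}

\section{A preservation theorem for iterated Hechler forcing}\label{s:hech}

We use the tree version $\ID$ of Hechler forcing. Its conditions are the pairs $(s,g)$ with $s\in\w^{<\w}$ and $g:\w^{<\w}\to\w$. A condition $(t,h)$ extends $(s,g)$, written $(t,h)\le(s,g)$, if $h\ge g$ pointwise and $t$ belongs to
$$T(s,g)=\{t\in\w^{<\w}: s\subset t\mbox{ and }t(i)\ge g(t|i)\mbox{ for }|s|\le i<|t|\}.$$
This forcing is $\sigma$-centered. A generic filter $\Gamma$ determines a dominating real $d\in\w^\w$, and
\begin{equation}\label{eq:gen}
(s,g)\in\Gamma\iff s\subset d\mbox{ and }d(i)\ge g(d|i)\mbox{ for all }i\ge|s|.
\end{equation}
By $\IP_\delta$ we denote the finite support iteration of $\ID$ of length $\delta$. It is ccc. For a generic filter $\Gamma\subset\IP_\delta$ we put $\Gamma_\alpha=\Gamma\cap\IP_\alpha$.

A closed subset of $2^\w$ is coded by the family of clopen sets which miss it, and we use the same letter for its interpretations in all models containing the code. Inclusion, finite unions and thinness of closed sets are absolute. We shall use the following covering property of a ccc extension $W$ of a model $M$: if $S\in M$, then each countable subset of $S$ in $W$ is contained in a countable subset of $S$ in $M$.

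Fix a ground model $M$ and a test $(\V_k)_{k\in\w}\in M$ such that in $M$ the union of two thin sets is thin. A closed set in an extension of $M$ will be called {\em $M$-thin} if it is contained in a thin set coded in $M$.

\begin{lemma}\label{l:step}
Let $W$ be $M$ or a ccc extension of $M$, and let $\Gamma\subset\ID$ be generic over $W$. Suppose that a closed set $C$ coded in $W[\Gamma]$ is not $M$-thin. Then in $W$ there is a countable family $\D$ of closed sets, none of them $M$-thin, such that every closed set $D\supset C$ coded in $W$ contains a member of $\D$.
\end{lemma}

\begin{proof}
Take a name $\dot C$ for $C$ and a condition $p_0\in\Gamma$ forcing that $\dot C$ is not $M$-thin. We work in $W$. For $p\in\ID$ let $C_p$ be the complement of the union of all clopen sets $O$ such that $p\Vdash\dot C\cap O=\emptyset$. By compactness, $C_p$ is the smallest closed set which $p$ forces to contain $\dot C$. In particular, $q\le p$ implies $C_q\subset C_p$. For $t\in\w^{<\w}$ and $l\in\w$ put
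$$C_{t,l}=\bigcap\{C_{(t,h)}:h(t)\le l\}.$$
The functions $h$ with $h(t)\le l$ are closed under pointwise maxima, so this is an intersection of a downward directed family of compact sets. Hence
\begin{equation}\label{eq:nbhd}
\begin{gathered}
\mbox{for every clopen set $O\supset C_{t,l}$ there is $h$}\\
\mbox{such that $h(t)\le l$ and $(t,h)\Vdash\dot C\subset O$.}
\end{gathered}
\end{equation}
Let $\D$ consist of those sets $C_{t,l}$ which are not $M$-thin.

Given a closed set $D\supset C$ coded in $W$, choose $p=(s,g)\le p_0$ forcing $\dot C\subset D$, and put $T=T(s,g)$. For $t\in T$ we have $(t,g)\le p$, so the set $E_t=C_{t,g(t)}$ satisfies $E_t\subset C_{(t,g)}\subset D$. It suffices to show that some $E_t$ is not $M$-thin.

Suppose that all of them are $M$-thin. By the covering property and closure under finite unions, $M$ contains an increasing sequence $(N_m)_{m\in\w}$ of thin sets such that each $E_t$ lies in some $N_m$. In $M$ choose $O_m\in\V_m$ with $N_m\subset O_m$. In $W$ choose $\rho:T\to\w$, strictly increasing along branches, such that $E_t\subset N_{\rho(t)}$. Then $E_t\subset O_m$ for all $m\ge\rho(t)$. The set
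$$N=\bigcap_{m\ge\rho(s)}O_m$$
is coded in $M$ and is thin by (\ref{eq:thin}). We shall find an extension of $p$ forcing $\dot C\subset N$, which contradicts the choice of $p_0$.

For $u\in T\setminus\{s\}$ let $u^-\in T$ be the immediate predecessor of $u$. By (\ref{eq:nbhd}) there is a function $h_u$ such that $h_u(u^-)\le g(u^-)$ and
$$(u^-,h_u)\Vdash\dot C\subset\bigcap\{O_m:\rho(u^-)\le m<\rho(u)\}.$$
Each $v\in\w^{<\w}$ has finitely many initial segments, so we can define
$$h(v)=\max\big(\{g(v)\}\cup\{h_u(v):u\in T\setminus\{s\},\ u\subset v\}\big).$$
Then $(s,h)\le p$. Let $\Gamma'\ni(s,h)$ be generic over $W$ and let $d$ be its generic real. Note that $d|i\in T$ for all $i\ge|s|$. Given $m\ge\rho(s)$, find $i\ge|s|$ with $\rho(d|i)\le m<\rho(d|(i+1))$ and put $u=d|(i+1)$. We have
$$d(i)\ge g(d|i)\ge h_u(d|i)\quad\mbox{and}\quad d(j)\ge h(d|j)\ge h_u(d|j)\ \mbox{ for }j>i.$$
By (\ref{eq:gen}), $(u^-,h_u)\in\Gamma'$, and hence $\dot C^{\Gamma'}\subset O_m$. As $m\ge\rho(s)$ was arbitrary, $\dot C^{\Gamma'}\subset N$.
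\end{proof}

The passage to iterations follows the scheme of Judah and Shelah \cite{JS}.

\begin{theorem}\label{t:pres}
Let $\Gamma\subset\IP_\delta$ be generic over $M$. Suppose that a closed set $C$ coded in $M[\Gamma]$ is not $M$-thin. Then in $M$ there is a countable family $\C$ of non-thin closed sets such that every closed set $D\supset C$ coded in $M$ contains a member of $\C$.
\end{theorem}

\begin{proof}
We use induction on $\delta$. For $\delta=0$ take $\C=\{C\}$. If $\delta$ has uncountable cofinality, then $C$ is coded in some $M[\Gamma_\alpha]$ with $\alpha<\delta$, and the inductive hypothesis applies. In the other cases we first find in $M[\Gamma]$ a countable family $\D$ of closed sets such that
\begin{itemize}
\item[(i)] each member of $\D$ is coded in some $M[\Gamma_\alpha]$, $\alpha<\delta$, and is not $M$-thin;
\item[(ii)] each closed set $D\supset C$ coded in $M$ contains a member of $\D$.
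\end{itemize}
If $\delta$ is a successor, such a family is given by Lemma~\ref{l:step}.

Suppose that $\delta$ is the limit of an increasing sequence $(\alpha_n)_{n\in\w}\in M$, and let $\dot C$ be a name for $C$. Let $C_n$ be the complement of the union of all clopen sets $O$ such that some $p\in\Gamma_{\alpha_n}$, viewed as a condition in $\IP_\delta$, forces $\dot C\cap O=\emptyset$. The set $C_n$ is coded in $M[\Gamma_{\alpha_n}]$ and contains $C$, so it is not $M$-thin. If $D\supset C$ is coded in $M$, then some $p\in\Gamma$ forces $\dot C\subset D$. Supports are finite, so $p\in\Gamma_{\alpha_n}$ for some $n$, and then $C_n\subset D$. Thus $\D=\{C_n:n\in\w\}$ satisfies (i) and (ii).

For each $B\in\D$ the inductive hypothesis gives a countable family $\C_B\in M$. By the covering property, $\bigcup_{B\in\D}\C_B$ is contained in a countable family $\C\in M$ of non-thin closed sets. By (ii), $\C$ is as required.
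\end{proof}

Consider the following statement.
\begin{itemize}
\item[(S)] If $\I$ is a regular $\sigma$-ideal on a $\sigma$-compact metrizable space $X$, then every subset of $X$ is either $\I$-solid or covered by countably many compact members of $\I$.
\end{itemize}

\begin{theorem}\label{t:S}
If the ground model satisfies the Continuum Hypothesis, then $\IP_{\w_2}$ forces {\rm(S)}.
\end{theorem}

\begin{proof}
Let $M_\alpha$, $\alpha\le\w_2$, be the models given by a generic filter, and work in $M_{\w_2}$. We recall some standard facts. For $\alpha<\w_2$ the model $M_\alpha$ has $\aleph_1$ reals, and $M_{\w_2}$ is an extension of $M_\alpha$ by a finite support iteration of $\ID$. If $\alpha\le\w_2$ has uncountable cofinality, then each real of $M_\alpha$ appears at an earlier stage. Cohen reals and dominating reals are added cofinally often, so $\cov(\M)=\mathfrak b=\aleph_2$.

Suppose that $A\subset X$ is not covered by countably many compact members of $\I$. Then the same is true of $A\cap K$ for some compact set $K\subset X$. Take a continuous surjection $\pi:2^\w\to K$, and let the ideal $\J$ and the test be given by Lemma~\ref{l:pull}. The set $B=\pi^{-1}(A)$ is not covered by countably many thin sets. If a family $\C$ witnesses that $B$ is $\J$-solid, then $\{\pi(C):C\in\C\}$ witnesses that $A$ is $\I$-solid. So it suffices to prove that $B$ is $\J$-solid.

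Assume that it is not. For every countable family $\C$ of non-thin closed sets choose a sequence $\Phi(\C)$ of closed sets which cover $B$ and none of which contains a member of $\C$. Both $\C$ and $\Phi(\C)$ are coded by reals. Closing off in $\w_1$ steps, we find $\alpha<\w_2$ of cofinality $\w_1$ such that $M_\alpha$ contains the test, and $\Phi(\C)$ is coded in $M_\alpha$ whenever $\C$ is. The union of two thin sets is thin in $M_{\w_2}$, and hence also in $M_\alpha$.

Only $\aleph_1$ thin sets are coded in $M_\alpha$. By Lemma~\ref{l:add}, some point $y\in B$ belongs to none of them. Apply Theorem~\ref{t:pres} to $M=M_\alpha$ and $C=\{y\}$, and let $\C\in M_\alpha$ be the resulting family. Some term $D$ of $\Phi(\C)$ contains $y$. Since $D$ is coded in $M_\alpha$, it contains a member of $\C$. This contradicts the choice of $\Phi(\C)$.
\end{proof}

\begin{remark}
By Proposition~\ref{p:rect}, (S) implies that an $F_\sigma$-subset of the plane containing a rectangle with both sides outside $\E$ contains a compact rectangle of positive measure. Friedman's theorem \cite{Bu} gives the consistency of the corresponding statement for sides outside $\N$.
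\end{remark}

\section{Meager subgroups of locally compact groups}\label{s:main}

To treat non-metrizable groups we pass to a metrizable quotient, as was done for $\N$ in \cite{Po}. We use the Kakutani--Kodaira Theorem \cite[2.B.6]{CH}: in a $\sigma$-compact locally compact group $G$, every countable intersection of neighborhoods of the unit contains a compact normal subgroup $N$ such that $G/N$ is metrizable.

\begin{theorem}\label{t:prod}
Assume {\rm(S)}. Let $\I$ be a regular $\sigma$-ideal on a $\sigma$-compact locally compact group $G$ with the closed $\pm n$-Steinhaus (resp.\ $n$-Steinhaus) property, and let $A_1,\dots,A_n\subset G$ be arbitrary sets. If $A_1^\pm\cdots A_n^\pm$ (resp.\ $A_1\cdots A_n$) is meager, then some $A_i$ is covered by countably many compact members of $\I$.
\end{theorem}

\begin{proof}
For metrizable $G$ this follows from (S) and Theorem~\ref{t:solid}.

In the general case, cover the product by closed nowhere dense sets $D_k$, $k\in\w$. Let $\W_k$ be a maximal disjoint family of non-empty open sets $W$ such that $WU_{k,W}\cap D_k=\emptyset$ for some neighborhood $U_{k,W}$ of the unit. By maximality, $\bigcup\W_k$ is dense. The family $\W_k$ is countable because Haar measure is $\sigma$-finite. Choose a compact normal subgroup $N$, contained in all the sets $U_{k,W}$, such that $G/N$ is metrizable, and let $\pi:G\to G/N$ be the quotient map. The dense open set $\pi(\bigcup\W_k)$ misses $\pi(D_k)$. So the corresponding product of the sets $\pi(A_i)$ is meager in $G/N$.

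Put $\J=\{B\subset G/N:\pi^{-1}(B)\in\I\}$. The homomorphism $\pi$ is open, so preimages of nowhere dense sets are nowhere dense. Hence $\J$ inherits the Steinhaus property of $\I$.

Let $(\V_k)_{k\in\w}$ witness the regularity of $\I$, and let $\V_k'$ consist of the open sets in $G/N$ whose preimage lies in a member of $\V_k$. Preimages of compact sets are compact, which gives (R2). If $V'\in\V_k'$ and $K\in\J$ is compact, then $\pi^{-1}(V'\cup K)\subset V$ for some $V\in\V_k$. Since $\pi$ is a closed map, the set $\{y:\pi^{-1}(y)\subset V\}$ is open, and it witnesses (R1). So $\J$ is regular.

By the metrizable case, some $\pi(A_i)$ is covered by countably many compact members of $\J$. Their preimages cover $A_i$.
\end{proof}

Taking all the sets $A_i$ equal to a given subgroup and applying Theorem~\ref{t:S}, we obtain our answer to Problem~\ref{prob}.

\begin{theorem}\label{t:main}
The following statement is a consequence of {\rm(S)} and hence is consistent with ZFC. If a regular $\sigma$-ideal $\I$ on a $\sigma$-compact locally compact group $G$ has the closed $\pm n$-Steinhaus property for some $n\in\IN$, then $\I$ contains every meager subgroup of $G$.
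\end{theorem}

For the ideal $\E$, $\sigma$-compactness is not needed.

\begin{corollary}\label{c:E}
Assume {\rm(S)} and let $G$ be a locally compact group. For any sets $A,B\notin\E$ in $G$ the product $AB$ is not meager. In particular, every meager subsemigroup of $G$ belongs to $\E$.
\end{corollary}

\begin{proof}
Let $G_0$ be an open $\sigma$-compact subgroup of $G$. A set which meets each left coset of $G_0$ in a closed null set is closed and null. So if $A\cap aG_0\in\E$ for all $a\in G$, then $A\in\E$. Hence $A_0=G_0\cap a^{-1}A\notin\E$ for some $a\in G$. Similarly, $B_0=G_0\cap Bb^{-1}\notin\E$ for some $b\in G$.

The ideal $\E$ on $G_0$ is regular. It has the closed $2$-Steinhaus property, because the product of two closed sets of positive measure has non-empty interior \cite{St}. By Theorem~\ref{t:prod}, the set $A_0B_0\subset a^{-1}ABb^{-1}$ is not meager.
\end{proof}

Under the Continuum Hypothesis the group $2^\w$ has a subgroup in $(\M\cap\N)\setminus\E$ \cite[Corollary 7.12]{BKR}. Together with Corollary~\ref{c:E}, this settles Problem 7.1 of \cite{BKR}.

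\begin{corollary}
The existence of a meager Haar null subgroup of $2^\w$ which cannot be covered by countably many closed Haar null sets is independent of ZFC.
\end{corollary}

\section{Four counterexamples}\label{s:ex}

All results of this section are theorems of ZFC. The first example shows that regularity cannot be omitted from Theorem~\ref{t:main}, even for definable ideals. It borrows from the oscillation technique of Todorcevic \cite{To} the idea of interlacing finite sets in the closure of an unbounded family.

\begin{example}\label{e:scale}
The group $2^\w$ carries an invariant $\sigma$-ideal $\I$ with the closed $2$-Steinhaus property such that some meager subgroup $H$ does not belong to $\I$. The ideal $\I$ is generated by closed sets, and its closed members form a coanalytic subset of the hyperspace.
\end{example}

\begin{proof}
Give the power set $\mathcal P(\w)$ its usual compact topology, and let $\Fin$ be the family of finite subsets of $\w$. For $s\in\Fin$ with $|s|\ge2$ let $J(s)$ be the closed interval whose endpoints are the two largest elements of $s$. Call $s,t\in\Fin$ {\em separated} if $|s|,|t|\ge2$ and $t\cap J(s)=s\cap J(t)=\emptyset$. No set is separated from itself.

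Let $\Omega_n$ be the finite non-empty set of all pairs $(n,w)$ such that $w\subset\mathcal P(n)$ and no two members of $w$ are separated. Put $\Omega=\bigcup_{n\in\w}\Omega_n$. We work in the group $G=\IZ_2^\Omega$, which is topologically isomorphic to $2^\w$. For $m\in\w$ and $a\subset\w$ consider the closed subgroups
\begin{align*}
U_m&=\{x\in G:x(n,w)=0\mbox{ whenever }n<m\},\\
C_m(a)&=\{x\in U_m:x(n,w)=0\mbox{ whenever }a\cap n\in w\}.
\end{align*}
For a closed set $A\subset G$ and $z\in G$ put
$$Z(A,z,m)=\{a\subset\w:z+C_m(a)\subset A\}.$$
This set is closed. Indeed, the finitely supported elements are dense in $C_m(a)$, and each of them belongs to $C_m(a')$ for all $a'$ close to $a$.

Every non-empty relatively open subset of $C_m(a)$ contains a set $z'+C_{m'}(a)$ with $z'$ finitely supported. So the Baire Theorem gives the following fact.
\begin{itemize}
\item[$(\dag)$] If closed sets $A_j$, $j\in\w$, cover $z+C_m(a)$, then $a\in Z(A_j,z+z',m')$ for some $j,m'\in\w$ and some finitely supported $z'$.
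\end{itemize}

Call a closed set $A$ {\em rich} if some $Z(A,z,m)$ contains a non-empty family $T\subset\Fin$ without isolated points. Let $\I$ be the $\sigma$-ideal generated by the closed sets which are not rich. It is invariant.

\begin{claim}
The closed members of $\I$ form a coanalytic set.
\end{claim}

\begin{proof}
The rich sets form an analytic family, being defined by a Borel condition on $(A,z,m,T)$. So it suffices to show that a rich set $A$ is not in $\I$. Let $z,m,T$ witness that $A$ is rich, and let closed sets $A_j$ cover $A$. By $(\dag)$, the compact set $\overline T$ is covered by countably many closed sets $Z(A_j,z+z',m')$. One of them contains a non-empty relatively open subset of $T$, so the corresponding $A_j$ is rich.
\end{proof}

\begin{claim}
The ideal $\I$ has the closed $2$-Steinhaus property.
\end{claim}

\begin{proof}
Closed sets $A,B\notin\I$ are rich. Let $T\subset Z(A,z,m)$ and $T'\subset Z(B,z',m')$ witness this. Since $T$ has no isolated points, each member of $T$ has proper end-extensions in $T$ whose new elements are as large as we wish. The same holds for $T'$.

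Take $s_0\in T$ and $t_0\in T'$. Extend $s_0$ to $s\in T$ by at least two elements, all above $s_0\cup t_0$. Then extend $t_0$ to $t\in T'$ by at least two elements, all above $s$. The sets $s$ and $t$ are separated. Let $r>\max\{m,m',\max t\}$. For $(n,w)\in\Omega$ with $n\ge r$ the family $w$ cannot contain both $s\cap n=s$ and $t\cap n=t$. Hence $C_r(s)+C_r(t)=U_r$, and $A+B$ contains the open set $z+z'+U_r$.
\end{proof}

Call a family of infinite subsets of $\w$ {\em bounded} if one function eventually dominates their increasing enumerations. Bounded families form a $\sigma$-ideal containing all compact subsets of $\mathcal P(\w)\setminus\Fin$. Fix an unbounded sequence $(f_\alpha)_{\alpha<\mathfrak b}$ in $\w^\w$ which is increasing under eventual domination. By recursion choose infinite sets $a_\beta\subset\w$, $\beta<\mathfrak b$, such that
\begin{itemize}
\item[(i)] the increasing enumeration of $a_\beta$ dominates $f_\beta$;
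\item[(ii)] if $\alpha<\beta$, then $a_\alpha\cap[i,j]\ne\emptyset$ for all but finitely many pairs $i<j$ of consecutive elements of $a_\beta$.
\end{itemize}
This is possible because the functions $i\mapsto\min\{k\in a_\alpha:k\ge i\}$, $\alpha<\beta$, are eventually dominated by a single function. Let $H$ be the subgroup generated by $\bigcup_{\alpha<\mathfrak b}C_0(a_\alpha)$.

\begin{claim}
The subgroup $H$ is meager.
\end{claim}

\begin{proof}
Let $x\in C_0(a_{\alpha_1})+\dots+C_0(a_{\alpha_r})$. By (ii), for all large $n$ no two members of $w_n=\{a_{\alpha_i}\cap n:1\le i\le r\}$ are separated. Then $(n,w_n)\in\Omega_n$ and $x(n,w_n)=0$. So $H$ lies in the meager set of all $x\in G$ which have a zero in $\Omega_n$ for all but finitely many $n$.
\end{proof}

\begin{claim}
The subgroup $H$ does not belong to $\I$.
\end{claim}

\begin{proof}
Let closed sets $A_j$, $j\in\w$, cover $H$. By $(\dag)$, countably many sets $Z(A_j,z,m)$ cover $\{a_\alpha:\alpha<\mathfrak b\}$. By (i), this family is unbounded, so one of these sets, say $Z=Z(A_j,z,m)$, contains an unbounded family $Y$ of infinite sets. Removing from $Y$ all its bounded relatively open subsets, we may assume that every non-empty relatively open subset of $Y$ is unbounded.

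Put $T=\overline Y\cap\Fin\subset Z$ and let $O$ be a clopen set meeting $Y$. If $O\cap T$ were finite, then $(O\cap\overline Y)\setminus\Fin$ would be $\sigma$-compact and hence bounded, although it contains $O\cap Y$. So $O\cap T$ is infinite. Thus $T$ is non-empty and has no isolated points, and $A_j$ is rich.
\end{proof}

The four claims complete the proof.
\end{proof}

The second example shows that Theorem~\ref{t:main} does not extend to all Polish groups.

\begin{example}
The group $2^\w\times\IZ^\w$ carries an invariant regular $\sigma$-ideal $\J$ with the closed $2$-Steinhaus property which omits some meager subgroup.
\end{example}

\begin{proof}
Take $\I$ and $H$ from Example~\ref{e:scale}. Let $\J$ consist of the sets $A$ such that
$$\{x\in2^\w:\mbox{the section $A_x$ is not meager in $\IZ^\w$}\}\in\I.$$
This invariant $\sigma$-ideal contains all compact sets, so it is trivially regular. It does not contain the meager subgroup $H\times\IZ^\w$. If $A\notin\J$ is closed, then for some non-empty basic open set $U\subset\IZ^\w$ the closed set $\{x:\{x\}\times U\subset A\}$ is not in $\I$. Hence $\J$ inherits the closed $2$-Steinhaus property from $\I$.
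\end{proof}

A $\sigma$-ideal $\I$ has the {\em closed $\pm\w$-Steinhaus property} if for every sequence $(A_i)_{i\ge1}$ of closed sets outside $\I$ some product $A_1^\pm\cdots A_r^\pm$ is somewhere dense. Problem 3.11 of \cite{BKR} asks whether invariant $\sigma$-ideals with this property contain all non-open analytic subgroups of a Polish group. They need not.

\begin{example}\label{e:omega}
The group $2^\w$ carries an invariant regular $\sigma$-ideal $\I$ with the closed $\pm\w$-Steinhaus property which omits some meager Borel subgroup $H$.
\end{example}

\begin{proof}
We work in $G=\prod_{(m,k)\in\w^2}\IZ_2^{m+1}$ and write $\|v\|$ for the number of non-zero entries of a vector $v$. For $n\in\w$ put
\begin{align*}
U_n&=\{x\in G:x(m,k)=0\mbox{ whenever }m<n\mbox{ and }k<n\},\\
L_n&=\{x\in U_n:\|x(m,k)\|\le1\mbox{ whenever }m<n\}.
\end{align*}
Let $x\in L_n$ and $n'>n$. Let $z$ agree with $x$ on $n'\times n'$ and vanish elsewhere. Then $z+L_{n'}\subset(x+U_{n'})\cap L_n$. Consequently:
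\begin{itemize}
\item[$(\ddag)$] every non-empty relatively open subset of $L_n$ contains a set $z+L_{n'}$ with $n'>n$ and $z$ finitely supported.
\end{itemize}
Let $\I$ be the invariant regular $\sigma$-ideal obtained from the sets $L_n$ by Proposition~\ref{p:shifts}.

Given closed sets $A_i\notin\I$, $i\ge1$, choose $n_i$ such that $A_i$ contains a shift of $L_{n_i}$. Put $r=n_1+1$ and $l=\max\{n_1,\dots,n_r\}$. We claim that
$$U_l\subset L_{n_1}+\dots+L_{n_r}.$$
Let $x\in U_l$. The coordinates $x(m,k)$ with $m\ge n_1$ can be put into the first summand, since $L_{n_1}$ does not restrict them. If $m<n_1$ and $x(m,k)\ne0$, then $k\ge l$, and $x(m,k)$ is a sum of $r$ vectors $v$ with $\|v\|\le1$. We put one of them into each summand. This proves the claim. So $A_1+\dots+A_r$ has non-empty interior, and $\I$ has the closed $\pm\w$-Steinhaus property.

Consider the Borel subgroup
$$H=\{x\in G:\exists r\;\forall m\;\exists l\;\forall k\ge l\;\;\|x(m,k)\|\le r\}.$$
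It is covered by the closed nowhere dense sets $\{x:\forall k\ge l\;\|x(r,k)\|\le r\}$, $r,l\in\w$, so it is meager.

To see that $H\notin\I$, let $A_j$, $j\in\w$, be closed sets containing no shift of any $L_n$. Put $z_0=0$ and $n_0=0$. Using $(\ddag)$, choose recursively finitely supported points $z_{j+1}$ and numbers $n_{j+1}>n_j$ such that
$$z_{j+1}+L_{n_{j+1}}\subset(z_j+L_{n_j})\setminus A_j.$$
By compactness there is a point $x\in\bigcap_{j}(z_j+L_{n_j})$, and it belongs to no $A_j$. For each $m$ choose $j$ with $n_j>m$. Since $z_j$ is finitely supported, $\|x(m,k)\|\le1$ for all large $k$. Hence $x\in H$.
\end{proof}

By \cite[Corollary 3.5]{BKR}, meager subgroups of $2^\w$ are universally $\E$-meager. So Corollary~\ref{c:E} for subgroups of $2^\w$ would also hold in a model where all universally $\E$-meager sets belong to $\E$. Problem 2.6 of \cite{BKR} asks for such a model. The last example shows that there is none, and that the converse of Proposition~\ref{p:qa} fails.

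\begin{example}\label{e:um}
Some $\E$-solid set $A\subset2^\w$ is universally $\E$-meager.
\end{example}

\begin{proof}
By a theorem of Grzegorek \cite{Gr} (see also \cite{Z1,Z2}), there is a universally meager set $S\subset2^\w$ of cardinality $\non(\M)$. By \cite[Proposition 2.4]{BKR}, this means that $S$ is universally meager with respect to the ideal of finite sets. Take a non-meager set $Y\subset\w^\w$ of the same cardinality and let $R\subset Y\times S$ be the graph of a bijection.

For $s\in\w^n$ and $t\in2^n$ we construct non-empty clopen sets $U_{s,t}\subset2^\w$ of diameter at most $2^{-n}$ and closed nowhere dense sets $P_{s,t}\subset U_{s,t}$ of positive measure. Start with $U_{\emptyset,\emptyset}=2^\w$. Suppose that $s\in\w^n$ and that the sets $U_{s,t}$, $t\in2^n$, are defined. Choose the sets $P_{s,t}$ arbitrarily, and take a sequence $(x^i)_{i\in\w}$ in $\prod_{t\in2^n}P_{s,t}$ all of whose tails are dense. By recursion on $i$ choose pairwise disjoint small clopen sets
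$$U_{s^\frown i,\,t^\frown j}\subset U_{s,t}\setminus P_{s,t},\qquad j\in\{0,1\},$$
inside the $2^{-i}$-ball around $x^i_t$. This is possible because $P_{s,t}$ is nowhere dense and misses the finitely many sets chosen earlier.

The formula $\{f(a,b)\}=\bigcap_nU_{a|n,b|n}$ defines a topological embedding $f:\w^\w\times2^\w\to2^\w$. The set $A=f(R)$ admits a continuous injection into $S$. So it is universally meager with respect to the ideal of finite sets, and hence universally $\E$-meager.

Suppose that a closed set $D$ contains no $P_{s,t}$. For each $s\in\w^n$ the set $\prod_{t\in2^n}(P_{s,t}\setminus D)$ is non-empty and relatively open. Hence there is $i$ such that $D$ misses $U_{s^\frown i,t'}$ for all $t'\in2^{n+1}$. It follows that the projection of $f^{-1}(D)$ to $\w^\w$ is nowhere dense. Since $Y$ is not meager, countably many such sets $D$ cannot cover $A$. So the sets $P_{s,t}$ witness that $A$ is $\E$-solid.
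\end{proof}

By Remark~\ref{r:sol}, on compact metrizable groups Theorem~\ref{t:main} applies to ideals whose compact members form a coanalytic family with property $(*)$, and such a family is a $G_\delta$-set. Example~\ref{e:scale} shows that being coanalytic is not enough. We have not settled the intermediate case.

\begin{problem}
Is it consistent that every meager subgroup of $2^\w$ belongs to every $\sigma$-ideal with the closed $2$-Steinhaus property whose compact members form a $G_\delta$-subset of the hyperspace?
\end{problem}

\end{document}
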